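\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Acris}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\Bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iw}{\mathrm{Iw}}
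\newcommand{\per}{\mathrm{per}}
\newcommand{\fb}{\overline{f}}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\begin{document}
\title[The Mazur--Tate conjecture for non-ordinary forms]{A short proof of the Mazur--Tate conjecture for non-ordinary modular forms in the Fontaine--Laffaille range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-H.~Kim proved that the Mazur--Tate elements of a non-ordinary newform of weight less than $p$ lie in the Fitting ideals of its dual Selmer groups over the fields $\Q(\zeta_{p^n})$. We give a much shorter proof, in which the required local points are explicit cocycles built from one element of $\Acris$. The proof uses no Wach modules, big exponential map, $p$-stabilization or mod $p$ multiplicity one. It also shows that the hypotheses on the Hecke polynomial at $p$ and on the fine Selmer group are unnecessary.
\end{abstract}
\maketitle

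\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this article is to give a direct proof of the first main theorem of \cite{kim}, which deduces the ``weak'' main conjecture of Mazur--Tate for non-ordinary modular forms from Kato's Euler system. We begin with the notation.

Let $p$ be an odd prime, and regard $\overline{\Q}$ as a subfield of both $\mathbb{C}$ and $\overline{\Q}_p$. Let $f \in S_k(N,\psi)$ be a newform with $k \geq 2$ and $p \nmid N$, and let $\fb = \sum_{\nu \geq 1} b_\nu q^\nu$ be its complex conjugate. The Hecke field of $f$ is $F$, its closure in $\overline{\Q}_p$ is $F_\varpi$, and $\cO \subseteq F_\varpi$ is the valuation ring, with uniformizer $\varpi$.

We write $\rho_f$ for the cohomological Galois representation of $f$ on $V_f \simeq F_\varpi^2$. It has \textbf{large image} if $\rho_f(G_{\Q(\zeta_{p^\infty})})$ contains a conjugate of $\mathrm{SL}_2(\Z_p)$. In that case all stable lattices are homothetic. Hence the reduction $\overline{\rho}$ of $\rho_f$ is well defined, and so is the quotient $W_{\fb}$ of $V_{\fb}$ by a stable lattice.

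Throughout, $1 \leq r \leq k-1$ and $n \geq 1$. We put $\zeta = \zeta_{p^n} = e^{\tpi/p^n}$ and $\Lambda_n = \cO[G_n]$, where $G_n = \mathrm{Gal}(\Q(\zeta)/\Q)$ consists of the automorphisms $\sigma_a : \zeta \mapsto \zeta^a$. Pontryagin duals $(-)^\vee$ carry the contragredient action.

\subsection{Mazur--Tate conjecture}
Let $\theta_{n,r}(\fb) \in \Lambda_n$ be the Mazur--Tate element at $s=r$ with the optimal normalization ($\S$\ref{subsec:symbols}), and let $\Sel$ denote the Bloch--Kato Selmer group. The higher weight form of \cite[Conj.~3]{mazur-tate} reads as follows \cite[Conj.~1.2]{kim}.

\begin{conj}[Mazur--Tate] \label{conj:mt}
If $k$ is even and $\overline{\rho}$ is irreducible, then
$$\theta_{n,k/2}(\fb) \in \Fitt_{\Lambda_n}\left( \Sel(\Q(\zeta_{p^n}), W_{\fb}(k/2))^\vee \right).$$
\end{conj}

For elliptic curves, see Kim--Kurihara \cite{kim-kurihara} and, over general abelian fields, Bullach--Honnor \cite{bullach-honnor}. For non-ordinary forms of higher weight we know of two approaches. Emerton--Pollack--Weston \cite{epw} use the $p$-adic local Langlands correspondence and obtain the inclusion up to an unspecified constant. Kim \cite[Thm.~1.3]{kim} obtains it without a constant for $k \leq p-1$, assuming (LI) and (non-ord) below and two further conditions:
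\begin{itemize}
\item[($\alpha\neq\beta$)] the Hecke polynomial of $f$ at $p$ has no double root;
\item[(fin)] the dual fine Selmer group over $\Q(\zeta_{p^\infty})$ has no non-zero finite submodule.
\end{itemize}
We prove the following statement.

\begin{thm} \label{thm:main}
Assume that
\begin{itemize}
\item[(LI)] $\rho_f$ has large image,
\item[(non-ord)] $\overline{\rho}\vert_{G_{\Q_p}}$ is irreducible, and
\item[(Eul)] $E_r := 1 - b_p p^{-r} + \overline{\psi}(p) p^{k-1-2r} \neq 0$.
\end{itemize}
Then there is a non-zero $C \in \cO$ such that, for all $n \geq 1$,
$$C \cdot \theta_{n,r}(\fb) \in \Fitt_{\Lambda_n}\left( \Sel(\Q(\zeta_{p^n}), W_{\fb}(r))^\vee \right).$$
If $2 \leq k \leq p-1$, then this holds with $C=1$.
\end{thm}

The roots of the Hecke polynomial have absolute value $p^{(k-1)/2}$, so (Eul) is automatic for even $k$. Thus Theorem \ref{thm:main} contains \cite[Thm.~1.3]{kim}, without ($\alpha\neq\beta$) and (fin), and at every critical point. It also contains the assertions up to a constant in \cite[Thm.~8.1]{kim}.

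\subsection{Local points, periods, and determinants}
As in the earlier proofs, we write $\theta_{n,r}(\fb)$ as the pairing of Kato's zeta element with a local point. One has to show that both are integral and that such pairings lie in the Fitting ideal.
\begin{enumerate}
\item \emph{The local point.} In \cite[$\S\S$5--7]{kim}, Wach modules and Benois' integral exponential maps produce a point for each root of the Hecke polynomial, and the two points are then recombined. We write down the cocycle directly. Its integrality comes from a geometric series, which converges because Frobenius is topologically nilpotent (Proposition \ref{prop:local}). One computation then identifies the pairing at all characters, primitive or not.
\item \emph{The zeta element.} In \cite{kim}, the optimal periods are identified with the canonical periods, using mod $p$ multiplicity one and a reduction to weight two. Only one divisibility between the periods is needed. It follows from the fact that an integral modular symbol has an integral cohomology class (Lemma \ref{lem:gamma}).
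\item \emph{The Fitting ideal.} Pairing with a local point is a $2\times 2$ determinant. We compare it with the determinant of a square presentation, so that finite submodules play no role (Proposition \ref{prop:fitting}).
\end{enumerate}
Besides the standard formalism of Galois cohomology, we quote Kato's theorem on zeta elements, Fontaine's basic results on $\Acris$, and the integral crystalline comparison theorem (Theorems \ref{thm:kato}, \ref{thm:fontaine}, and \ref{thm:faltings}). The proof in \cite{kim} also rests on these foundations. No result of \cite{kim} or \cite{epw} is used.

\subsection{Further remarks}
\begin{rem}
Several ideas below are borrowed.
\begin{enumerate}
\item The pairing $P_n$, and its use to recover Mazur--Tate elements, are due to Kurihara \cite{kurihara}. The method was developed in \cite{kobayashi, otsuki} and carried to higher weight in \cite{ota, kim, epw}.
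\item The local points are those of Perrin-Riou \cite{pr94}, and integrality theorems for them are due to her and to Benois \cite{benois}. Truncated Taylor expansions and sums over Frobenius iterates are familiar from \cite{pr94, colmez}, and the integral fundamental sequence is used in \cite[$\S$4]{bloch-kato}. Our contribution in $\S$\ref{sec:local} is the short argument for the non-ordinary case.
\item The argument of $\S$\ref{sec:fitting} is a variant of the construction of algebraic $\theta$-elements in \cite{pr90, pollack, epw}; note that \cite{epw} does not assume (fin) either. Perfect Selmer complexes are applied to this conjecture for elliptic curves in \cite{bullach-honnor}.
\end{enumerate}
\end{rem}

\begin{rem}
We do not treat the separate results of \cite{kim} on Kurihara numbers. For $k \geq p$ we make no claim about the value of $C$. In particular, we do not discuss the clause of \cite[Thm.~8.1]{kim} which, in that range, is conditional on \cite[Conj.~1.10]{kim}.
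\end{rem}

\subsection{Structure of this article}
In $\S$\ref{sec:kato} we fix conventions and state Kato's theorem. In $\S$\ref{sec:betti} we evaluate the Mazur--Tate elements and choose the zeta element. The local points are constructed in $\S$\ref{sec:local} and paired with the zeta element in $\S$\ref{sec:etale}. The proof is completed in $\S$\ref{sec:fitting}. The hypotheses of Theorem \ref{thm:main} are in force from now on.

\section{Galois cohomology and Kato's zeta elements} \label{sec:kato}
\subsection{Lattices}
Our conventions for modular curves are those of \cite{kato}. Let $\mathcal{H}^1$ be the first relative cohomology of the universal elliptic curve over $Y_1(N)$. Parabolic cohomology means the image of $\rH^1_c$ in $\rH^1$, modulo torsion.

Let $V_F(f)$ be the $f$-eigenspace in the parabolic cohomology of $\mathrm{Sym}^{k-2}\mathcal{H}^1 \otimes F$. It maps isomorphically onto the quotient of the same name in \cite[$\S$6.3]{kato}, and $V_f = V_F(f) \otimes_F F_\varpi$. Let $T_f \subseteq V_f$ be the $f$-eigenspace in the parabolic cohomology with coefficients in $\cO$. (If $N \leq 4$, we take invariants from full level $12$. In this case $k \geq 3$, so the order of the covering group is prime to $p$ when $k \leq p-1$.) Put
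$$T = T_f(k-r), \qquad U = \Hom_\cO(T_f(k-1), \cO), \qquad W = U(r) \otimes_\cO F_\varpi/\cO .$$
Then $U$ is a stable lattice in $V_{\fb}$ \cite[$\S$14.10]{kato}. We have $U(r) = \Hom_\cO(T,\cO(1))$ and $W \simeq W_{\fb}(r)$.

Define the cusp form
\begin{equation} \label{eqn:omega}
\omega(z) = (-z)^{-k}\, \fb(-1/Nz).
\end{equation}
By Atkin--Lehner--Li theory, it is a non-zero multiple of $f$. Its $q$-expansion at the $\Z[1/N]$-rational cusp $(\mathrm{Tate}(q^N), q)$ of $X_1(N)$ is $(Nz)^{-k}\omega(-1/Nz) = \fb(z)$. By the $q$-expansion principle, $\omega$ is defined over $F$ and generates the $f$-eigenspace in the cusp forms over $\cO$.

The filtration on $D = \Dcris(V_f)$ jumps at $0$ and $k-1$, and $\Fil^{k-1} D = F_\varpi \omega$. The characteristic polynomial of $\varphi$ on $D$ is $X^2 - a_p(f)X + \psi(p)p^{k-1}$. A unit root would give a weakly admissible line in $D$, contrary to (non-ord). Hence both roots are non-units, and so is $b_p = \overline{\psi}(p)a_p(f)$.

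\subsection{Local duality}
Let $K = \Q_p(\zeta)$. At each finite place, the Bloch--Kato condition $\rH^1_f$ for a lattice is the preimage of the rational one, and that for $W$ is its image. The conditions for $T$ and $W$ annihilate each other under local Tate duality \cite[Prop.~3.8]{bloch-kato}. Using the Tate pairing $\langle-,-\rangle$, define
$$P_n : \rH^1(K,T) \times \rH^1(K,U(r)) \to \Lambda_n, \qquad P_n(z,c) = \sum_{\sigma \in G_n} \langle \sigma^{-1}z, c \rangle\, \sigma .$$
This pairing is $\Lambda_n$-linear in $z$, and we extend it to rational coefficients.

We identify $\Dcris$ of a representation with that of its Tate twists in the canonical way, and $\Dcris(V_{\fb})$ with $D^* = \Hom_{F_\varpi}(D,F_\varpi)$. The Frobenius of $D^*$ is then
\begin{equation} \label{eqn:dual-frobenius}
\varphi \eta = \eta \circ p^{k-1}\varphi^{-1}.
\end{equation}
Suppose that $\exp^*(z) = x \cdot \omega$ with $x \in K \otimes_{\Q_p} F_\varpi$, and let $\beta \in K \otimes_{\Q_p} D^*$. The adjunction between $\exp$ and $\exp^*$ \cite[Chap.~II, Thm.~1.4.1]{kato-lecture} says that
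\begin{equation} \label{eqn:adjunction}
\langle z, \exp \beta \rangle = \pm \mathrm{Tr}_{K/\Q_p}\left( x \cdot \beta(\omega) \right),
\end{equation}
where the sign depends only on conventions.

\subsection{Zeta elements}
Let $\Lambda = \varprojlim_n \Lambda_n$, and let $\rH^q_{\Iw} = \varprojlim_n \rH^q(\Z[\zeta_{p^n},1/p], j_*T)$, where $j$ is the inclusion of the generic point. For $x \in \Q(\zeta)\otimes_\Q F$ and a character $\chi$ of $G_n = (\Z/p^n\Z)^\times$, we write
$$x_\chi = \sum_{a \in (\Z/p^n\Z)^\times} \chi(a) \cdot (\sigma_a \otimes 1)(x) \in \mathbb{C}.$$
Let $\per(\omega) \in V_F(f)\otimes_F \mathbb{C}$ be the Betti class of $\omega$. The superscripts $\pm$ denote the projections $\frac12(1 \pm \iota)$, where $\iota$ is the $\mathbb{C}$-linear involution induced by complex conjugation. Both $\per(\omega)^\pm$ are non-zero. We write $L^{(p)}$ for an $L$-function without its Euler factor at $p$.

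\begin{thm}[Kato] \label{thm:kato}
There is an $F_\varpi$-linear map $V_f \to \rH^1_{\Iw}[1/p]$, $\gamma \mapsto \mathbf{z}_\gamma$, with the following properties.
\begin{enumerate}
\item The $\Lambda$-module $\rH^1_{\Iw}$ is free of rank one, and $\rH^2_{\Iw}$ is torsion. If $\gamma \in T_f$, then $\mathbf{z}_\gamma \in \mathrm{char}_\Lambda(\rH^2_{\Iw}) \cdot \rH^1_{\Iw}$.
\item Let $z_{\gamma,n}$ be the image of $\mathbf{z}_\gamma$ in $\rH^1(K,T)[1/p]$. If $\gamma \in V_F(f)$, then $\exp^*(z_{\gamma,n}) = x\cdot\omega$ with $x \in \Q(\zeta)\otimes F$, and for every character $\chi$ of $G_n$,
$$x_\chi \cdot \per(\omega)^{\epsilon} = (\tpi)^{k-r-1} L^{(p)}(\fb,\chi,r)\cdot \gamma^{\epsilon}, \qquad \epsilon = (-1)^{k-r-1}\chi(-1).$$
\end{enumerate}
\end{thm}
\begin{proof}
This is \cite[Thm.~12.4 and Thm.~12.5.(1), (4)]{kato}, twisted by $\Z_p(k-r)$. Kato's condition (12.5.2) holds by (LI), and his exceptional case (12.5.1) does not occur because $p \nmid N$.
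\end{proof}

\section{Mazur--Tate elements I: modular symbols} \label{sec:betti}
\subsection{Definition and values} \label{subsec:symbols}
For $x,y \in \mathbb{P}^1(\Q)$ and a polynomial $Q$ of degree at most $k-2$, put
\begin{align*}
\xi(x,y;Q) &= \tpi \int_x^y \fb(z)Q(z)\,dz, \\
\xi^\pm(x,y;Q) &= \tfrac12 \left( \xi(x,y;Q(z)) \pm \xi(-x,-y;Q(-z)) \right).
\end{align*}
For integers $a$ and $m \geq 1$, put $\lambda(Q;a,m) = \xi(\infty,-a/m; Q(mz+a))$ as in \cite{mtt}, and define $\lambda^\pm$ from $\xi^\pm$ in the same way. Thus
\begin{equation} \label{eqn:sign}
\lambda^\pm(z^{r-1};a,m) = \tfrac12\left( \lambda(z^{r-1};a,m) \pm (-1)^{r-1}\lambda(z^{r-1};-a,m) \right).
\end{equation}
By the theorem of Manin and Shimura, there are \textbf{optimal periods} $\Omega^\pm \in \mathbb{C}^\times$. This means that, for each sign, the numbers $\lambda^\pm(Q;a,m)/\Omega^\pm$ with $Q \in \Z[z]$ lie in $F$ and generate the $\cO$-module $\cO$. The \textbf{Mazur--Tate element} is
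$$\theta_{n,r}(\fb) = \theta^+ + \theta^-, \qquad \theta^\pm = \sum_{a \in (\Z/p^n\Z)^\times} \frac{\lambda^\pm(z^{r-1};a,p^n)}{\Omega^\pm}\, \sigma_a \in \Lambda_n .$$

\begin{rem}
The signs are labelled so that the interpolation formula of \cite[Prop.~3.2]{kim} holds for characters of both parities. The elements $\theta^\pm$ are the two projections of $\theta_{n,r}(\fb)$ under $\frac12(1+\sigma_{-1})$ and $\frac12(1-\sigma_{-1})$. Hence Theorem \ref{thm:main} applies to each of them, and it is insensitive to rescaling $\Omega^\pm$ by units.
\end{rem}

Define
\begin{equation} \label{eqn:S}
S = \sum_{i=0}^{n-1} (\zeta^{p^i}-1) \otimes b_{p^i}p^{-ir} + 1 \otimes E_r^{-1} \in \Q(\zeta)\otimes F.
\end{equation}

\begin{lem} \label{lem:values}
Let $\chi$ be any character of $G_n$, and let $\pm$ be the sign of $(-1)^{r-1}\chi(-1)$. Then
$$\chi(\theta_{n,r}(\fb)) = (r-1)!\, p^{n(r-1)} \cdot \frac{L^{(p)}(\fb,\chi^{-1},r)}{(-\tpi)^{r-1}\,\Omega^\pm} \cdot \chi(-1)\, S_\chi .$$
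\end{lem}
\begin{proof}
By (\ref{eqn:sign}), the left side is $\sum_a \chi(a)\lambda(z^{r-1};a,p^n)/\Omega^\pm$. The Mellin transform gives
$$\lambda(z^{r-1};a,p^n) = \frac{(r-1)!\,p^{n(r-1)}}{(-\tpi)^{r-1}} \cdot \sum_{\nu \geq 1} b_\nu \zeta^{-a\nu}\nu^{-s}\Big\vert_{s=r}$$
in the sense of analytic continuation. Write $\nu = p^i\nu'$ with $p \nmid \nu'$, and substitute $a \mapsto -a/\nu'$. For $\mathrm{Re}(s) \gg 0$ we obtain
$$\sum_a \chi(a) \sum_{\nu \geq 1} b_\nu\zeta^{-a\nu}\nu^{-s} = \chi(-1)\, L^{(p)}(\fb,\chi^{-1},s) \sum_a \chi(a) \sum_{i \geq 0} b_{p^i}p^{-is}\zeta^{ap^i}.$$
The innermost sum on the right equals
$$\sum_{i<n} b_{p^i}p^{-is}(\zeta^{ap^i}-1) + \left(1-b_pp^{-s}+\overline{\psi}(p)p^{k-1-2s}\right)^{-1},$$
whose value at $s=r$ is $(\sigma_a \otimes 1)(S)$.
\end{proof}

\subsection{The choice of the zeta element}
Define $\gamma = \gamma^+ + \gamma^-$ by
\begin{equation} \label{eqn:gamma}
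\per(\omega)^\epsilon = (\tpi)^{k-2}\, \Omega^{(-1)^k\epsilon} \cdot \gamma^\epsilon \qquad (\epsilon = \pm).
\end{equation}

\begin{lem} \label{lem:gamma}
We have $\gamma \in V_F(f)$. If $k \leq p-1$, then $\gamma \in T_f$.
\end{lem}
\begin{proof}
We first show that $\xi^\pm(x,y;Q)/\Omega^\pm \in F \cap \cO$ for all cusps $x,y$ and all $Q \in \Z_{(p)}[z]$ of degree at most $k-2$. If $p \nmid m$, the substitution $z \mapsto mz+a$ permutes these polynomials. The claim therefore holds for the pairs $(\infty,y)$ with $y \in \Z_{(p)}$, and by subtraction for all $x,y \in \Z_{(p)}$. The group $\Gamma_1(N)$ surjects onto $\mathrm{SL}_2(\mathbb{F}_p)$, and $\mathbb{P}^1(\mathbb{F}_p)$ has more than two points. Hence some element of $\Gamma_1(N)$ moves any given pair of cusps into $\Z_{(p)}$. The claim now follows from the $\Gamma_1(N)$-invariance of $\xi^\pm$.

Let $\xi_\omega$ be the symbol defined like $\xi$, with $\omega$ in place of $\fb$. Substituting $z \mapsto -1/Nz$ and using (\ref{eqn:omega}), we find
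$$\xi_\omega^\epsilon(x,y;Q) = N \cdot \xi^{(-1)^k\epsilon}\left( -1/Nx,\, -1/Ny;\ (Nz)^{k-2}Q(-1/Nz) \right).$$
Thus $\xi_\omega^\epsilon/\Omega^{(-1)^k\epsilon}$ also takes values in $F \cap \cO$ on integral polynomials. By \cite[Prop.~4.2]{ash-stevens}, it is a compactly supported class over $F \cap \cO$, with coefficients in the dual of the module of polynomials. This dual agrees with $\mathrm{Sym}^{k-2}\mathcal{H}^1$ once $(k-2)!$ is inverted. Finally, $\per(\omega)$ is the class with periods $(\tpi)^{k-1}\int\omega(z)Q(z)\,dz$, that is, the class of $(\tpi)^{k-2}\xi_\omega$. Hence $\gamma^\epsilon$ is the class of $\xi_\omega^\epsilon/\Omega^{(-1)^k\epsilon}$.
\end{proof}

\section{Construction of integral local points} \label{sec:local}
\subsection{Rings of $p$-adic periods}
Let $\varepsilon = (\zeta_{p^i})_{i \geq 0}$ and $t = \log[\varepsilon]$. Recall that $t^j/j! \in \Acris$ for all $j$. We give $\Acris$ the filtration induced by $\BdR^+$, and put
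$$\Phi = p^{-r}\varphi, \qquad I = \{ x \in \Acris : \varphi^i(x) \in t^r\BdR^+ \text{ for all } i \geq 0\}.$$
The ideal $I$ is Galois stable, closed, and saturated. In particular, it is $p$-adically complete. For $s \geq 0$, let $d_s = p^a a!$ with $a = \lfloor s/(p-1) \rfloor$. Note that $d_s = 1$ for $s \leq p-2$.

\begin{thm}[Fontaine] \label{thm:fontaine}
\begin{enumerate}
\item The elements $t^s/d_s$ with $s \geq r$ topologically generate the ideal $I$. In particular, $\Phi(I) \subseteq I$.
\item With $\Fil^r_p\Acris = \{x \in \Fil^r\Acris : \Phi x \in \Acris\}$, the sequence
$$0 \to \Z_p \cdot t^r/d_r \to \Fil^r_p\Acris \xrightarrow{\,1-\Phi\,} \Acris \to 0$$
is exact.
\item If $x \in \Bcris$ and $\varphi^i(x) \in \BdR^+$ for all $i \geq 0$, then $\varphi(x) \in \Acris[1/p]$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[5.3.1, 5.3.6, and 5.3.7]{fontaine}. Part (3) will be needed only when $k \geq p$.
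\end{proof}

Tensor products in the rest of this section are over $\Z_p$. We identify $U(r)$ with $t^rU \subseteq \Bcris\otimes U$. The Bloch--Kato exponential $\exp : K\otimes D^* \to \rH^1_f(K,V_{\fb}(r))$ then has the following description \cite[Def.~3.10]{bloch-kato}. Given $\beta$, choose $v \in (\Bcris\otimes U)^{\Phi=1}$ with $v \equiv \beta$ modulo $t^r\BdR^+\otimes U$. Then $\exp\beta$ is the class of the cocycle $\sigma \mapsto (\sigma-1)v$.

\subsection{An explicit cocycle}
By (\ref{eqn:dual-frobenius}), on $D^*$ we have
\begin{equation} \label{eqn:hecke}
\varphi^2 = b_p\,\varphi - \overline{\psi}(p)p^{k-1}.
\end{equation}
Thus (Eul) says that $1-\Phi$ is invertible on $D^*$. For $\eta \in D^*$, put
$$\beta_n(\eta) = p^{n(r-1)}\left( \sum_{i=0}^{n-1} (\zeta^{p^i}-1)\otimes\Phi^i\eta + 1 \otimes (1-\Phi)^{-1}\eta \right) \in K\otimes D^*.$$

\begin{prop} \label{prop:local}
If $\eta \in D^* \cap (\Acris\otimes U)$, then $d_r \cdot \exp\beta_n(\eta)$ is the image of a class in $\rH^1_f(K,U(r))$.
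\end{prop}
\begin{proof}
Let $\cL = \cO\eta+\cO\varphi\eta \subseteq \Acris\otimes U$. By (\ref{eqn:hecke}), it is $\varphi$-stable and $\varphi^2\cL \subseteq \varpi\cL$. Hence $\Phi = p^{-r}\varphi\otimes\varphi$ is topologically nilpotent on $I\otimes\cL$, and
\begin{equation} \label{eqn:bijective}
1-\Phi \text{ is bijective on } I\otimes\cL .
\end{equation}
It follows that $1-\Phi$ is also bijective on $Y = \cL[1/p] \oplus (I\otimes\cL)[1/p] \subseteq \Acris[1/p]\otimes\cL$.

Consider the element
$$e = p^{n(r-1)}\,[\varepsilon^{1/p^n}] \sum_{j=0}^{r-1}\frac{(-t/p^n)^j}{j!} \in \Acris .$$
In $\BdR^+$ we have $\varphi^i[\varepsilon^{1/p^n}] = \zeta^{p^i}\exp(p^{i-n}t)$. Since $\varphi(t) = pt$, this gives
\begin{equation} \label{eqn:congruence}
\varphi^i(e) \equiv p^{n(r-1)}\zeta^{p^i} \pmod{t^r\BdR^+} \qquad \text{for all } i \geq 0.
\end{equation}
By the definition of $I$, we conclude that $\varphi^n(e) \in p^{n(r-1)} + I$ and that $(\sigma-1)e \in I$ for all $\sigma \in G_K$.

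Put $y = e\otimes\eta$. Then $\Phi^ny \in Y$, so we may define
$$b = \sum_{i=0}^{n-1}\Phi^iy + (1-\Phi)^{-1}\Phi^ny \in \Acris[1/p]\otimes\cL ,$$
taking the inverse on $Y$. Clearly $(1-\Phi)b = y$. By (\ref{eqn:congruence}), modulo $t^r\BdR^+\otimes\cL$ we have
$$b \equiv p^{n(r-1)}\left( \sum_{i=0}^{n-1}\zeta^{p^i}\otimes\Phi^i\eta + 1\otimes(1-\Phi)^{-1}\Phi^n\eta \right) = \beta_n(\eta).$$
Let $\sigma \in G_K$. Then $(\sigma-1)y \in I\otimes\cL$ and $(\sigma-1)Y \subseteq (I\otimes\cL)[1/p]$, so $(\sigma-1)b$ lies in $(I\otimes\cL)[1/p]$. Its image under $1-\Phi$ is $(\sigma-1)y$. By (\ref{eqn:bijective}), it has no denominator:
$$(\sigma-1)b \in I\otimes\cL .$$

Now map $b$ and $y$ to $\Bcris\otimes U$ by multiplication, and keep the same names. By Theorem \ref{thm:fontaine}.(2), there is $w \in \Fil^r_p\Acris\otimes U$ with $(1-\Phi)w = y$. The element $v = b-w$ is fixed by $\Phi$ and is congruent to $\beta_n(\eta)$, so $\sigma \mapsto (\sigma-1)v$ represents $\exp\beta_n(\eta)$. The values of this cocycle lie in $(\Fil^r_p\Acris\otimes U)^{\Phi=1} = d_r^{-1}t^rU$.
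\end{proof}

\section{Mazur--Tate elements II: zeta elements and local points} \label{sec:etale}
\subsection{The choice of the local point}
Both eigenvalues of $\varphi$ on $D$ have valuation less than $k-1$. By weak admissibility, $\omega$ is not an eigenvector. We may therefore define $\eta \in D^*$ by
$$\eta(\omega) = 1, \qquad \eta(\varphi\omega) = 0.$$

\begin{thm}[Faltings] \label{thm:faltings}
Suppose that $k \leq p-1$. The parabolic de Rham cohomology of $X_1(N)$ over $\cO$, with coefficients in $\mathrm{Sym}^{k-2}\mathcal{H}^1$, is a Fontaine--Laffaille module whose filtration jumps at $0$ and $k-1$. Its $\Fil^{k-1}$ is the module of cusp forms of weight $k$ over $\cO$. The covariant Fontaine--Laffaille functor sends it to the parabolic \'etale cohomology, compatibly with the Hecke operators $T_\ell$ for $\ell \nmid Np$.
\end{thm}
\begin{proof}
See \cite{faltings-jordan} and \cite[$\S$1]{dfg}. For the formulation by means of Kuga--Sato varieties, see \cite[$\S$14.22]{kato}.
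\end{proof}

\begin{lem} \label{lem:eta}
We have $\eta \in \Acris[1/p]\otimes_{\Z_p} U$. If $k \leq p-1$, then $\eta \in \Acris\otimes_{\Z_p} U$.
\end{lem}
\begin{proof}
The first assertion follows from Theorem \ref{thm:fontaine}.(3), because $D^* = \Fil^0D^*$ and $\varphi$ is bijective on $D^*$.

Let $k \leq p-1$. Fontaine--Laffaille modules with weights in $[0,p-2]$ form an abelian category. The functor to Galois modules is exact, and it commutes with those internal homomorphisms which stay in this range. A torsion-free object is contained in the tensor product of $\Acris$ with its Galois lattice. For these facts, see \cite{fontaine-laffaille} and \cite[$\S$1.1]{dfg}.

Take the common kernel of the operators $T_\ell - a_\ell(f)$ in Theorem \ref{thm:faltings}. We obtain a lattice $M \subseteq D$ which corresponds to $T_f$ and satisfies
$$M\cap\Fil^{k-1}D = \cO\omega, \qquad M = \varphi(M) + \cO\omega', \quad \text{where } \omega' = p^{1-k}\varphi\omega .$$
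Its dual lattice in $D^*$ corresponds to $U$, so $\Hom_\cO(M,\cO) \subseteq \Acris\otimes_{\Z_p} U$.

On the plane $M/\varpi M$, the operator $\varphi$ is nilpotent and kills $\omega$. It is non-zero, since $\omega'$ alone cannot span the plane. Its image is therefore its kernel, which is spanned by $\omega$. Hence $M = \cO\omega\oplus\cO\omega'$, and $\eta(M) \subseteq \cO$.
\end{proof}

\subsection{Computation of the pairing}
\begin{prop} \label{prop:pairing}
With $\gamma$ as in (\ref{eqn:gamma}), we have
$$\theta_{n,r}(\fb) = \pm (r-1)!\cdot\sigma_{-1}\cdot P_n\left(z_{\gamma,n},\, \exp\beta_n(\eta)\right).$$
\end{prop}
\begin{proof}
We have $\eta(\omega)=1$, and $(\varphi^{-1}\eta)(\omega) = 0$ by (\ref{eqn:dual-frobenius}). The recursion (\ref{eqn:hecke}) then gives
$$\left((1-X\varphi)^{-1}\eta\right)(\omega) = \frac{1}{1-b_pX+\overline{\psi}(p)p^{k-1}X^2} = \sum_{i \geq 0}b_{p^i}X^i .$$
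Thus $(\Phi^i\eta)(\omega) = b_{p^i}p^{-ir}$. Evaluating the rational function at $X = p^{-r}$ gives $((1-\Phi)^{-1}\eta)(\omega) = E_r^{-1}$. In the notation of (\ref{eqn:S}), we have shown that
$$\beta_n(\eta)(\omega) = p^{n(r-1)}S .$$

Write $\exp^*(z_{\gamma,n}) = x\cdot\omega$. By (\ref{eqn:adjunction}), the value of $P_n$ in the statement is
$$\pm p^{n(r-1)}\sum_{\sigma \in G_n}\mathrm{Tr}_{\Q(\zeta)/\Q}\left(\sigma^{-1}(x)\,S\right)\sigma \in F[G_n].$$
A character $\chi$ sends this element to $\pm p^{n(r-1)}x_{\chi^{-1}}S_\chi$. Theorem \ref{thm:kato}.(2) and (\ref{eqn:gamma}) give
$$x_{\chi^{-1}} = \frac{L^{(p)}(\fb,\chi^{-1},r)}{(\tpi)^{r-1}\,\Omega^{(-1)^{r-1}\chi(-1)}} .$$
By Lemma \ref{lem:values}, the two sides of the proposition agree at every $\chi$, with a sign independent of $\chi$.
\end{proof}

\section{The ``weak'' main conjecture} \label{sec:fitting}
Write $\Sel_n = \Sel(\Q(\zeta_{p^n}),W)$.

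\begin{prop} \label{prop:fitting}
Let $\mathbf{z} \in \mathrm{char}_\Lambda(\rH^2_{\Iw})\cdot\rH^1_{\Iw}$, with image $z_n \in \rH^1(K,T)$. For every $c \in \rH^1_f(K,U(r))$, we have $P_n(z_n,c) \in \Fitt_{\Lambda_n}(\Sel_n^\vee)$.
\end{prop}

\subsection{Fitting ideal argument}
We prove Proposition \ref{prop:fitting} in three steps. Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $Np\infty$, with Galois group $G_\Sigma$. Put $\bT = T\otimes_\cO\Lambda$, where $G_\Sigma$ acts on $\Lambda$ by the inverse of the tautological character. By Shapiro's lemma, the cohomology of $\bT$ is Iwasawa cohomology. The complexes $\RG(G_\Sigma,\bT)$ and $\RG(\Q_v,\bT)$ are perfect and commute with derived base change to quotients of $\Lambda$. For this and for the duality theorems, see \cite[Chaps.~4, 5, and 8]{nekovar}. We write $\mathfrak{m}$ for any maximal ideal of $\Lambda$.

\subsubsection{Step 1: the pairing is a determinant}
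By (non-ord), neither $T/\varpi T$ nor $W[\varpi]$ has non-zero invariants over $\Q_p(\zeta_p)$. Otherwise, being irreducible, it would factor through $\mathbb{F}_p^\times$ and so be a sum of characters. By local duality and the Euler characteristic formula, $\RG(\Q_p,\bT/\mathfrak{m}\bT)$ has cohomology only in degree one, of dimension two. Hence
$$H := \rH^1(\Q_p,\bT) \simeq \Lambda^2, \qquad H\otimes_\Lambda\Lambda_n = \rH^1(K,T).$$
Fix a basis of $H$. There is a unique $y_n \in \rH^1(K,T)$ such that
$$P_n(-,c) = \det(-,y_n).$$

We claim that $y_n \in \rH^1_f(K,T)$. Extend scalars to $\overline{\Q}_p$, and let $\chi$ be a character of $G_n$. Since $D/\Fil^{k-r}D \neq 0$, the $\chi$-part of $\rH^1_f(K,V_f(k-r))$ contains a non-zero vector $h$ by \cite[Cor.~3.8.4]{bloch-kato}. As $c$ is orthogonal to $\rH^1_f$, we have $\det(h,y_n) = 0$. So the $\chi$-part of $y_n$ is a multiple of $h$, which proves the claim.

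Choose a lift $\mathbf{y} \in H$ of $y_n$.

\subsubsection{Step 2: a square presentation}
For $\ell \mid N$, let $\cC_\ell = [\bT^{I_\ell}\xrightarrow{\mathrm{Frob}_\ell-1}\bT^{I_\ell}]$ in degrees $0$ and $1$, where $I_\ell$ is the inertia group. The module $\bT^{I_\ell} = T^{I_\ell}\otimes_\cO\Lambda$ is a free direct summand of $\bT$. Consider the perfect complex
$$\cC = \mathrm{Cone}\Big( \RG(G_\Sigma,\bT)\oplus\bigoplus_{\ell\mid N}\cC_\ell \to \bigoplus_{v\mid Np}\RG(\Q_v,\bT) \Big)[-1],$$
and put $X = \rH^2(\cC)$. If the term $v=p$ is omitted, the cone computes $\rH^q_{\Iw}$, by the localization sequence in \'etale cohomology. This gives an exact sequence
\begin{equation} \label{eqn:sequence}
\rH^1_{\Iw} \to H \to X \to \rH^2_{\Iw}.
\end{equation}

If the terms $\cC_\ell$ are omitted instead, the cone computes compactly supported cohomology. By Poitou--Tate duality, its cohomology in degree $q$ is $\rH^{3-q}(\Q_\Sigma/\Q(\zeta_{p^\infty}),W)^\vee$. By (LI), $W$ has no non-zero invariants over $\Q(\zeta_{p^\infty})$. Hence $\rH^q(\cC) = 0$ for $q \geq 3$, and
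$$X = \mathrm{coker}\Big( \bigoplus_{\ell\mid N}\rH^1(\cC_\ell) \to \rH^1(\Q_\Sigma/\Q(\zeta_{p^\infty}),W)^\vee \Big).$$
This map and the map $H \to X$ are given by the local Tate pairings.

The same vanishing of invariants shows that $\Sel_n$ injects into $\rH^1(\Q_\Sigma/\Q(\zeta_{p^\infty}),W)$. A local class whose projection to level $n$ lies in $\rH^1_f$ pairs trivially with $\Sel_n$. This applies to the unramified classes $\rH^1(\cC_\ell)$, and to $\mathbf{y}$ by Step 1. We obtain a surjection
\begin{equation} \label{eqn:surjection}
X/\Lambda\mathbf{y} \twoheadrightarrow \Sel_n^\vee .
\end{equation}

Next, $\cC\otimes^{\mathbb{L}}_\Lambda\Lambda/\mathfrak{m}$ has no cohomology in degrees $\leq 0$. Indeed, the global component of a class of degree zero vanishes because its restriction at $p$ does. Its component at $\ell$ then vanishes because $\bT^{I_\ell}/\mathfrak{m}\bT^{I_\ell}$ injects into $\bT/\mathfrak{m}\bT$. Thus, over each local factor of $\Lambda$, a minimal free complex representing $\cC$ is concentrated in degrees $1$ and $2$.

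Since $\rho_f$ is odd, $\RG(G_\Sigma,\bT)$ has Euler characteristic $-1$. The term at $p$ has Euler characteristic $-2$, and the terms at $\ell \mid N$ have Euler characteristic $0$. So that of $\cC$ is $1$. Therefore $X$ has a presentation with one more generator than relations, and $X/\Lambda\mathbf{y}$ has a square presentation. Its determinant $\delta$ generates $\Fitt_\Lambda(X/\Lambda\mathbf{y})$.

\subsubsection{Step 3: comparison of the two determinants}
We denote global classes and their images in $H$ by the same letters, and claim that $\delta$ divides $\det(\mathbf{z},\mathbf{y})$. It suffices to check this in each local factor of $\Lambda$, which is a regular local ring. We may assume that $\det(\mathbf{z},\mathbf{y}) \neq 0$ there.

Let $\mathbf{w}$ be a basis of $\rH^1_{\Iw}$, and write $\mathbf{z} = g\mathbf{w}$ with $g \in \mathrm{char}_\Lambda(\rH^2_{\Iw})$. By (\ref{eqn:sequence}), the sequence
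$$H/(\Lambda\mathbf{w}+\Lambda\mathbf{y}) \to X/\Lambda\mathbf{y} \to \rH^2_{\Iw}$$
is exact. For every prime $\mathfrak{P}$ of height one, it follows that
$$\mathrm{ord}_{\mathfrak{P}}\,\delta = \mathrm{length}\,(X/\Lambda\mathbf{y})_{\mathfrak{P}} \leq \mathrm{ord}_{\mathfrak{P}}\det(\mathbf{w},\mathbf{y}) + \mathrm{ord}_{\mathfrak{P}}\,g = \mathrm{ord}_{\mathfrak{P}}\det(\mathbf{z},\mathbf{y}).$$
This proves the claim, so $\det(\mathbf{z},\mathbf{y}) \in \Fitt_\Lambda(X/\Lambda\mathbf{y})$.

Fitting ideals commute with base change and grow under surjections. By (\ref{eqn:surjection}), the image of $\det(\mathbf{z},\mathbf{y})$ in $\Lambda_n$ lies in $\Fitt_{\Lambda_n}(\Sel_n^\vee)$. This image is $\det(z_n,y_n) = P_n(z_n,c)$, and Proposition \ref{prop:fitting} follows. \qed

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:gamma} and \ref{lem:eta}, there are powers $C_1$ and $C_2$ of $p$ such that $C_1\gamma \in T_f$ and $C_2\eta \in \Acris\otimes_{\Z_p}U$. They do not depend on $n$. Put $C = C_1C_2d_r$.

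By Theorem \ref{thm:kato}.(1), the element $\mathbf{z} = C_1\mathbf{z}_\gamma$ satisfies the hypothesis of Proposition \ref{prop:fitting}. By Proposition \ref{prop:local}, some $c \in \rH^1_f(K,U(r))$ maps to $C_2d_r\exp\beta_n(\eta)$. Propositions \ref{prop:pairing} and \ref{prop:fitting} now give
$$C\cdot\theta_{n,r}(\fb) = \pm(r-1)!\cdot\sigma_{-1}\cdot P_n(z_n,c) \in \Fitt_{\Lambda_n}(\Sel_n^\vee).$$
If $k \leq p-1$, the same two lemmas allow $C_1 = C_2 = 1$, and $d_r = 1$ because $r \leq p-2$. Hence $C=1$.
\end{proof}

\begin{thebibliography}{MTT86}

\bibitem[AS86]{ash-stevens}
A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem[Ben00]{benois}
D.~Benois, \emph{On Iwasawa theory of crystalline representations}, Duke Math. J. \textbf{104} (2000), 211--267.

\bibitem[BK90]{bloch-kato}
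S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.

\bibitem[BH25]{bullach-honnor}
D.~Bullach and M.~H.~L.~Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.

\bibitem[Col98]{colmez}
P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps local}, Ann. of Math. \textbf{148} (1998), 485--571.

\bibitem[DFG04]{dfg}
F.~Diamond, M.~Flach, and L.~Guo, \emph{The Tamagawa number conjecture of adjoint motives of modular forms}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 663--727; longer version, arXiv:2512.02348.

\bibitem[EPW22]{epw}
M.~Emerton, R.~Pollack, and T.~Weston, \emph{Explicit reciprocity laws and Iwasawa theory for modular forms}, arXiv:2210.02013.

\bibitem[FJ95]{faltings-jordan}
G.~Faltings and B.~W.~Jordan, \emph{Crystalline cohomology and $\mathrm{GL}(2,\mathbb{Q})$}, Israel J. Math. \textbf{90} (1995), 1--66.

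\bibitem[Fon94]{fontaine}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[FL82]{fontaine-laffaille}
J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 547--608.

\bibitem[Kat93]{kato-lecture}
K.~Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\mathrm{dR}}$. I}, Lecture Notes in Math. \textbf{1553}, Springer, 1993, 50--163.

\bibitem[Kat04]{kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kim22]{kim}
C.-H.~Kim, \emph{Refined applications of Kato's Euler systems for modular forms}, arXiv:2203.12157.

\bibitem[KK18]{kim-kurihara}
C.-H.~Kim and M.~Kurihara, \emph{On the refined conjectures on Fitting ideals of Selmer groups of elliptic curves with supersingular reduction}, arXiv:1804.00418.

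\bibitem[Kob03]{kobayashi}
S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[Kur02]{kurihara}
M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.

\bibitem[MT87]{mazur-tate}
B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem[MTT86]{mtt}
B.~Mazur, J.~Tate, and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[Nek06]{nekovar}
J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Ota23]{ota}
K.~Ota, \emph{On the rank-part of the Mazur--Tate refined conjecture for higher weight modular forms}, Ann. Inst. Fourier \textbf{73} (2023), 1319--1364.

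\bibitem[Ots09]{otsuki}
R.~Otsuki, \emph{Construction of a homomorphism concerning Euler systems for an elliptic curve}, Tokyo J. Math. \textbf{32} (2009), 253--278.

\bibitem[PR90]{pr90}
B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990), 247--292.

\bibitem[PR94]{pr94}
B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local}, Invent. Math. \textbf{115} (1994), 81--161.

\bibitem[Pol05]{pollack}
R.~Pollack, \emph{An algebraic version of a theorem of Kurihara}, J. Number Theory \textbf{110} (2005), 164--177.

\end{thebibliography}

\end{document}
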